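\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Hone}{\mathcal{H}^1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tPsi}{\widetilde{\Psi}}
\newcommand{\bU}{\overline{U}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{introthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}

\title[Desingularization by rescaling]{A short proof of desingularization for nondegenerate rotating vortex patches}
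\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Radu and Stevenson proved that every nondegenerate rotating vortex patch of the planar Euler equations is a limit of smooth, compactly supported rotating vortices with the same dihedral symmetry. We give a short, self-contained proof.

When the perturbation of the stream function is divided by the thickness of the transition layer, the problem becomes a small compact perturbation of an affine equation, and nondegeneracy says that the linear part is invertible. One application of Schauder's theorem then replaces the Newton scheme and the uniform estimates that support it. The same argument splits a patch into nested patches and traps it in a large disk. An appendix removes the logarithm from the rate of desingularization.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Steady rotating solutions and vortex patches}

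Consider an ideal fluid in the disk $B_R=B(0,R)\subset\R^2=\mathbb{C}$, where $0<R\le\infty$ and $B_\infty$ is the whole plane. Its vorticity is transported by the velocity, and the velocity is obtained by applying $\nabla^\perp=(-\pd_2,\pd_1)$ to the stream function. The stream function is the integral of the vorticity against $\N(x-y)+h_R(x,y)$, where
\begin{equation}\label{kernels}
\N(x)=\frac1{2\pi}\log|x|,\qquad h_R(x,y)=-\frac1{2\pi}\log\Big|1-\frac{x\bar y}{R^2}\Big|,\qquad h_\infty=0.
\end{equation}
For a vorticity of the form $\omega(e^{-i\Omega t}x)$, the Euler equations reduce to the following conditions.

\begin{defn}[Steady rotating solutions]\label{def:solution}
Let $\omega$ be bounded, measurable, and compactly supported in $B_R$. The pair $(\omega,\tPsi)$ is a steady rotating solution in $B_R$, with angular velocity $\Omega$ and constant $c$, if
\begin{equation}\label{stream}
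\tPsi(x)=\int\big(\N(x-y)+h_R(x,y)\big)\omega(y)\dd y-\frac\Omega2|x|^2-c\quad\text{on }\overline{B_R}
\end{equation}
and $\int\omega\,\nabla^\perp\tPsi\cdot\nabla\varphi=0$ for every $\varphi\in C^1(\overline{B_R})$.
\end{defn}

The gradient of \eqref{stream} is the Biot--Savart law. For $R<\infty$ the kernel equals $(\log R)/2\pi$ when $|x|=R$, so $\tPsi$ is constant on $\pd B_R$ and no fluid crosses the wall. Such pairs are therefore weak solutions in the sense of \cite[Definition 1.1]{RS}.

A solution with $\omega=\one_D$ is called a rotating vortex patch, or V-state. The desingularization problem asks whether a given patch is a limit of smooth steady rotating solutions.

\subsection{Survey of earlier work}

The classical rotating patches are the disk and Kirchhoff's ellipses. Branches of $m$-fold symmetric patches were observed numerically by Deem and Zabusky \cite{DZ}, constructed by Burbea \cite{Bur} and by Hmidi, Mateu, and Verdera \cite{HMV}, and continued globally by Hassainia, Masmoudi, and Wheeler \cite{HMW}.

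Castro, C\'ordoba, and G\'omez-Serrano \cite{CCG} found nonradial rotating vortices of class $C^2_{\mathrm c}$ near the disk. Inspired by Hmidi and Mateu \cite{HM}, they stretch the transition layer and divide the equation for its level curves by a power of the thickness. Elgindi and Huang \cite{EH} smoothed the Bahouri--Chemin patch by applying Schauder's theorem to a semilinear equation for the stream function. An older fixed point construction near a solution with a discontinuous vorticity function is Norbury's perturbation of Hill's vortex \cite{Nor}.

The general result is due to Radu and Stevenson \cite{RS}, who introduced the nondegeneracy condition below and desingularized every patch that satisfies it. They also checked the condition for all but countably many ellipses and for Burbea's patches near the disk. We neither use nor revisit those examples. Their later work on vortex rings \cite{RS2} again builds local inverses by a Newton-type method, and then applies Schauder's theorem to an equation written in terms of these inverses.

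From \cite{RS} we take the statements, the localized semilinear equation, and the idea of obtaining split and trapped patches as limits of smooth solutions. Our rescaling is in the spirit of \cite{CCG,HM}, and a stretched normal variable also appears in \cite[Proposition 3.8]{RS}, where it identifies the weak limit of a linearization. The use of Schauder's theorem to smooth a patch goes back to \cite{EH}. Our contribution is to observe that the whole nonlinear map, once rescaled, has an affine limit, and that this suffices. No result of these papers is used in the proofs.

\subsection{Main results and discussion}

Fix an integer $m\ge1$. We call a set or function \emph{symmetric} if it is invariant under $x\mapsto\bar x$ and $x\mapsto e^{2\pi i/m}x$.

\begin{defn}[Admissible patches, after \cite{RS}]\label{def:admissible}
Let $D\subset\R^2$ be a symmetric, bounded, simply connected domain with $C^{1,1}$ boundary $\Sigma$ and outer unit normal $\nu$. Let $\Omega,c\in\R$, and put
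\begin{equation}\label{patch}
\Psi=\N*\one_D-\Omega|x|^2/2-c .
\end{equation}
We call $(\Psi,\Omega,c,D,m)$ admissible under two conditions.
\begin{enumerate}
\item The function $\Psi$ is of class $C^{1,1}$, and on $\Sigma$ we have $\Psi=0$ and $\nu\cdot\nabla\Psi>0$. Thus $\nabla\Psi=|\nabla\Psi|\nu$ there.
\item The only symmetric $\phi\in C^0(\Sigma)$ with $\phi+K\phi=0$ on $\Sigma$ is $\phi=0$, where
\begin{equation}\label{defK}
K\phi(x)=\int_\Sigma\N(x-y)\frac{\phi(y)}{|\nabla\Psi(y)|}\dd\Hone(y).
\end{equation}
\end{enumerate}
\end{defn}

We write $H=\one_{(0,\infty)}$. A \emph{profile} is any $\gamma\in C^\infty(\R)$ with $\gamma(t)=H(t)$ for $|t|\ge1$.

\begin{introthm}[Desingularization]\label{thm1}
Let $(\Psi,\Omega,c,D,m)$ be admissible, let $\gamma$ be a profile, and set $\Lambda=\norm{\gamma'}_{L^1}$. There are $\ep_\star\in(0,1]$, $C<\infty$, and a bounded open set $U\supset\Sigma$ such that, for each $0<\ep\le\ep_\star$, some symmetric $\omega_\ep\in C^\infty_{\mathrm c}(\R^2)$ and $\Psi_\ep\in C^\infty(\R^2)$ have these properties.
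\begin{enumerate}
\item On $\R^2$ they solve $\Psi_\ep=\N*\omega_\ep-\Omega|x|^2/2-c$ and $\nabla^\perp\Psi_\ep\cdot\nabla\omega_\ep=0$.
\item In $U$ one has $\omega_\ep=\gamma(-\Psi_\ep/\ep)$, and outside $U$ one has $\omega_\ep=\one_D$. Moreover $C\norm{\omega_\ep}_{C^1}\ge1/\ep$.
\item With all norms taken over $\R^2$,
\begin{equation}\label{deviation}
\norm{\omega_\ep-\one_D}_{L^1}+\big|\norm{\nabla\omega_\ep}_{\TV}-\Lambda\norm{\nabla\one_D}_{\TV}\big|+\norm{\nabla(\Psi_\ep-\Psi)}_{L^\infty}\le C\ep\log(1/\ep),
\end{equation}
and for every $\alpha\in(0,1)$
\begin{equation}\label{holderlimit}
\norm{\nabla(\Psi_\ep-\Psi)}_{C^\alpha_{\mathrm b}}\to0\quad\text{as }\ep\to0.
\end{equation}
\end{enumerate}
\end{introthm}

The two companion constructions of \cite{RS} come from the same fixed point argument.

\begin{introthm}[Splitting]\label{thm2}
Let $(\Psi,\Omega,c,D,m)$ be admissible, let $\sigma_{-M},\dots,\sigma_M\in\R$ have sum $1$, and set $\Lambda=\sum_k|\sigma_k|$. There are $\rho_\star\in(0,1]$, $C<\infty$, and a bounded open set $U\supset\Sigma$ such that, for each $0<\rho\le\rho_\star$, some symmetric steady rotating solution $(\omega_\rho,\Psi_\rho)$ in $\R^2$ with angular velocity $\Omega$ has these properties.
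\begin{enumerate}
\item One has $\omega_\rho=\sum_k\sigma_k\one_{W^k_\rho}$ for bounded domains $W^M_\rho\subset\dots\subset W^{-M}_\rho$, of class $C^{1,\alpha}$ for all $\alpha<1$, with $C\dist(\pd W^k_\rho,\pd W^{k+1}_\rho)\ge\rho$.
\item In $U$ one has $\omega_\rho=\sum_k\sigma_kH(-\Psi_\rho-k\rho)$, and $\Psi_\rho=-k\rho$ on $\pd W^k_\rho$.
\item Both \eqref{deviation} and \eqref{holderlimit} hold with $\rho$ in place of $\ep$.
\end{enumerate}
\end{introthm}

\begin{introthm}[Trapping]\label{thm3}
Let $(\Psi,\Omega,c,D,m)$ be admissible. There are $C,C_1<\infty$, $R_\star\ge\max\{1,2C_1\}$, and a bounded open set $U\supset\Sigma$ such that, for each $R_\star\le R<\infty$, some symmetric steady rotating solution $(\omega_R,\Psi_R)$ in $B_R$ with angular velocity $\Omega$ has these properties.
\begin{enumerate}
\item One has $\omega_R=\one_{W_R}$ for a domain $W_R\Subset B_{C_1}$, of class $C^{1,\alpha}$ for all $\alpha<1$, with boundary $U\cap\{\Psi_R=0\}$.
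\item The pair obeys \eqref{deviation} and \eqref{holderlimit} with $\Lambda=1$, $\ep=R^{-2}$, and norms taken over $B_R$.
\end{enumerate}
\end{introthm}

These are Theorems 1, 2, and 3 of \cite{RS}, with one correction. The estimate \eqref{deviation} is printed there without the factor $\Lambda$. If $\gamma$ is nondecreasing, or if the $\sigma_k$ are nonnegative, then $\Lambda=1$ and the two versions agree. In the remaining cases the printed total variation bound is incompatible with the other conclusions, as we show in Appendix~\ref{app:factor}.

Here is the idea of the proof of Theorem~\ref{thm1}. We look for $\Psi_\ep=\Psi+\ep v$ on a collar $U$ of $\Sigma$. Subtracting \eqref{patch} from the equation for $\Psi_\ep$ leaves $v=T_\ep v$, where
\begin{equation}\label{defT}
T_\ep v=\frac1\ep\,\N*f_\ep[v],\qquad f_\ep[v]=\big(\gamma(-\Psi/\ep-v)-H(-\Psi)\big)\one_U .
\end{equation}
For bounded $v$, the density $f_\ep[v]$ lives in a layer of thickness $O(\ep)$, and a H\"older continuous $v$ is nearly constant across this layer. For a constant $b$, the integral across the layer in the variable $\tau=\Psi/\ep$ is
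\begin{equation}\label{key}
\int_\R\big(\gamma(-\tau-b)-H(-\tau)\big)\dd\tau=a-b,\qquad\text{where }a=\int_\R(\gamma-H).
\end{equation}
To verify this, add and subtract $H(-\tau-b)$. The right side is affine in $b$, whatever the profile. We deduce that $T_\ep v\to K(a-v)$ in $C^{1/2}$, uniformly for $v$ in any ball of that space. The equation $v=T_\ep v$ is equivalent to
\[
v=(I+K)^{-1}(T_\ep v+Kv),
\]
and the right side is a compact map converging to a \emph{constant} map. It preserves a large ball, so it has a fixed point.

By comparison, \cite{RS} inverts the unscaled map on a $C^1$ ball of radius independent of $\ep$, where the bounds on its derivative blow up. That route needs coordinates uniform over all nearby stream functions, log-Lipschitz mapping and interpolation estimates, a closed range estimate proved by contradiction, a nonlinear a priori bound, and a new surjectivity theorem based on Newton's method. None of these is needed here. We use one coordinate system, adapted to $\Psi$, and we invert one linear operator, which does not depend on $\ep$. The level sets of the unknown play no part until the solution has been found.

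Section~\ref{sec:prelim} collects three elementary lemmas, Section~\ref{sec:fixed} solves the rescaled equation, and Section~\ref{sec:synthesis} deduces the theorems. The appendix, on which the theorems do not depend, shows that $\Lambda$ is necessary and that the logarithm in Theorem~\ref{thm1} can be dropped.

\subsection{Notation and standard tools}

For a function $u$ on a compact set, $\norm u_0$ is the supremum norm, $[u]_\alpha$ is the $\alpha$-H\"older seminorm, and $\norm u_\alpha=\norm u_0+[u]_\alpha$. For functions of $x\in\R^2$ the compact set is the closed collar $\bU$ of Lemma~\ref{lem:collar}, unless another set is indicated. Directly from the definitions,
\begin{equation}\label{interp}
[u]_{1/2}\le(2\norm u_0)^{1/3}[u]_{3/4}^{2/3}.
\end{equation}
With the Arzel\`a--Ascoli theorem, this shows that bounded subsets of $C^{3/4}$ are relatively compact in $C^{1/2}$. We write $\Hone$ for length and $\norm\cdot_{\TV}$ for the total variation of a measure.

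Beyond calculus, including the coarea formula, we use two textbook results. The Fredholm alternative \cite[Theorem 5.3]{GT} says that if $K$ is a compact linear operator on a Banach space and $I+K$ is injective, then $I+K$ has a bounded inverse. Schauder's theorem \cite[Corollary 11.2]{GT} says that a continuous map of a nonempty closed convex subset of a Banach space into itself has a fixed point if its image is relatively compact.

\section{Analysis near an admissible patch}

Fix an admissible patch and a number $\Lambda\ge1$. All profiles in this section satisfy $\norm{\gamma'}_{L^1}\le\Lambda$, which implies $|\gamma|\le\Lambda$, $|\gamma-1|\le\Lambda$, and $|a|\le2\Lambda$. Constants $C$ depend only on the patch and on $\Lambda$, and subscripts record any further dependence. Let $\ell=\Hone(\Sigma)=\norm{\nabla\one_D}_{\TV}$, let $\T=\R/\ell\mathbb Z$, and let $z:\T\to\Sigma$ be a parametrization by arc length.

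\subsection{Preliminary estimates}\label{sec:prelim}

We first make $\Psi$ a coordinate near $\Sigma$.

\begin{lem}[Collar coordinates]\label{lem:collar}
For every small $\delta\in(0,1]$ there are a symmetric bounded open set $U\supset\Sigma$ and a $C^{1,1}$ diffeomorphism $X:\T\times[-\delta,\delta]\to\bU$ such that $\one_D=H(-\Psi)$ on $\bU$ and, with $J=|\det\nabla X|$,
\begin{equation}\label{coords}
X(s,0)=z(s),\qquad\Psi(X(s,t))=t,\qquad J(s,0)=1/|\nabla\Psi(z(s))|.
\end{equation}
There is also $\lambda>0$ such that, for all $x\in\R^2$, $|t|\le\delta$, and nonincreasing $\theta\ge0$,
\begin{equation}\label{curve}
\int_\T\theta(|x-X(s,t)|)\dd s\le2\int_0^{\ell/2}\theta(\lambda s)\dd s.
\end{equation}
\end{lem}

\begin{proof}
Mollify $\nu\circ z$ to get a smooth $e:\T\to\R^2$ with $e\cdot(\nu\circ z)>0$. The $C^{1,1}$ function $\Psi(z(s)+re(s))$ vanishes at $r=0$ and has positive $r$-derivative there. For small $|t|$, the implicit function theorem solves $\Psi(z(s)+re(s))=t$ by a $C^{1,1}$ function $r(s,t)$ with $r(s,0)=0$. Put $X=z+re$. At $t=0$ the vector $\pd_sX$ is a unit tangent and $\nu\cdot\pd_tX=1/|\nabla\Psi|$, which proves \eqref{coords}.

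Thus $X$ is a local diffeomorphism along the compact set $\T\times\{0\}$ and is injective on it. It is therefore a diffeomorphism of some $\T\times(-\delta_0,\delta_0)$ onto an open set, which contains $V=\{\dist(\cdot,\Sigma)<d\}$ for some $d>0$. Take $\delta<\delta_0$ so small that $U=X(\T\times(-\delta,\delta))$ lies in $V$. Then $U=V\cap\{|\Psi|<\delta\}$, and this set is symmetric because $\Psi$ is, by \eqref{patch}. The connected sets $X(\{t<0\})$ and $X(\{t>0\})$ avoid $\Sigma$. Since $\nu\cdot\nabla\Psi>0$, the first lies inside $D$ and the second outside.

Finally, let $s_0$ minimize $|x-X(\cdot,t)|$. As $X^{-1}$ is Lipschitz on $\bU$,
\[
2|x-X(s,t)|\ge|X(s,t)-X(s_0,t)|\ge2\lambda\dist_\T(s,s_0)
\]
for a fixed $\lambda>0$. This gives \eqref{curve}.
\end{proof}

We fix such a $\delta$ and write $U_r=X(\T\times[-r,r])$, a set of area at most $Cr$. The single layer potential of $\phi\in C^0(\T)$ on the curve $\bU\cap\{\Psi=t\}$ is
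\[
S_t\phi(x)=\int_\T\N(x-X(s,t))\phi(s)\dd s,\qquad x\in\bU.
\]
By \eqref{coords}, formula \eqref{defK} reads $Kv=S_0[(v\circ z)J(\cdot,0)]$. From now on we regard $K$ as an operator on functions on $\bU$.

\begin{lem}[Single layer potentials]\label{lem:layer}
For $|t|\le\delta$ and $\phi\in C^0(\T)$,
\[
\norm{S_t\phi}_{3/4}\le C\norm\phi_0\qquad\text{and}\qquad\norm{(S_t-S_0)\phi}_{1/2}\le C|t|^{1/4}\norm\phi_0 .
\]
\end{lem}

\begin{proof}
By \eqref{curve} we have $\int_\T|x-X(s,t)|^{-3/4}\dd s\le C$, and in particular $\norm{S_t\phi}_0\le C\norm\phi_0$. The inequality $\log(1+u)\le\frac43u^{3/4}$ for $u\ge0$ gives
\[
|\log p-\log q|\le\tfrac43|p-q|^{3/4}\big(p^{-3/4}+q^{-3/4}\big)\qquad(p,q>0).
\]
Take $p=|x-X(s,t)|$ and $q=|x'-X(s,t')|$ and integrate in $s$. We obtain
\[
|S_t\phi(x)-S_{t'}\phi(x')|\le C\big(|x-x'|+|t-t'|\big)^{3/4}\norm\phi_0 .
\]
This contains the first bound, as well as $\norm{(S_t-S_0)\phi}_0\le C|t|^{3/4}\norm\phi_0$. Now \eqref{interp} gives the second.
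\end{proof}

The third lemma serves only to describe solutions after they have been constructed.

\begin{lem}[Nearby level curves]\label{lem:curves}
There is $\kappa_0>0$ such that, if $\psi\in C^1(\bU)$ and $\kappa=\norm\psi_0+\norm{\nabla\psi}_0\le\kappa_0$, then
\[
W(\psi)=(D\setminus U)\cup\{x\in U:\Psi(x)+\psi(x)<0\}
\]
is a domain bounded by the $C^1$ Jordan curve $U\cap\{\Psi+\psi=0\}$, and $|\Hone(\pd W(\psi))-\ell|\le C\kappa$. The curve is of class $C^{1,\alpha}$ if $\psi$ is.
\end{lem}

\begin{proof}
In collar coordinates $\Psi+\psi$ is $t+\psi(X(s,t))$. For small $\kappa_0$ its $t$-derivative is at least $1/2$, and its $s$-derivative is $O(\kappa)$. It therefore vanishes exactly on a $C^1$ graph $t=\beta(s)$ with $|\beta|+|\beta'|\le C\kappa$, and is negative exactly below this graph. If $\psi\in C^{1,\alpha}$, then $\beta\in C^{1,\alpha}$. Moving $t=0$ to $t=\beta(s)$ piecewise linearly on each fiber, and fixing $\R^2\setminus U$, gives a homeomorphism of the plane that takes $D$ to $W(\psi)$. Since $\nabla X$ is Lipschitz, the boundary curve $s\mapsto X(s,\beta(s))$ has velocity $z'(s)+O(\kappa)$, and so has length $\ell+O(\kappa)$.
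\end{proof}

\subsection{The affine limit and the fixed point}\label{sec:fixed}

Let $E$ be the Banach space of symmetric functions in $C^{1/2}(\bU)$, and let $\mathcal B_A\subset E$ be the closed ball of radius $A$ about the origin. Put $L=A+1$. For $v\in\mathcal B_A$ and $0<\ep\le\delta/(2L)$, the density in \eqref{defT} is symmetric and satisfies
\begin{equation}\label{support}
|f_\ep[v]|\le\Lambda\one_{U_{L\ep}},
\end{equation}
because $\gamma(-\tau-b)=H(-\tau)$ when $|\tau|\ge L$ and $|b|\le A$. The next proposition is the main step.

\begin{prop}[Affine limit]\label{prop:limit}
For $0<\ep\le\delta/(2L)$ the map $T_\ep:\mathcal B_A\to E$ is continuous, and for all $v\in\mathcal B_A$
\[
\norm{T_\ep v}_{3/4}\le C_A\qquad\text{and}\qquad\norm{T_\ep v-K(a-v)}_{1/2}\le C_A\ep^{1/4}.
\]
\end{prop}

\begin{proof}
The substitution $y=X(s,\ep\tau)$ cancels the factor $1/\ep$ in \eqref{defT} and gives
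\[
T_\ep v=\int_{-L}^LS_{\ep\tau}[g_\ep(\cdot,\tau)]\dd\tau,\qquad
g_\ep(s,\tau)=\Big(\gamma\big(-\tau-v(X(s,\ep\tau))\big)-H(-\tau)\Big)J(s,\ep\tau).
\]
As $|g_\ep|\le C$, Lemma~\ref{lem:layer} yields the first bound. It also yields $\norm{T_\ep v-T_\ep w}_{3/4}\le C_A\norm{\gamma'}_{L^\infty}\norm{v-w}_0$, which proves continuity.

The formula for $g_\ep$ makes sense at $\ep=0$, and \eqref{key} says that $\int_{-L}^Lg_0(s,\tau)\dd\tau=(a-v(z(s)))J(s,0)$. Hence
\begin{equation}\label{split}
T_\ep v-K(a-v)=\int_{-L}^L(S_{\ep\tau}-S_0)[g_\ep(\cdot,\tau)]\dd\tau+S_0\Big[\int_{-L}^L(g_\ep-g_0)(\cdot,\tau)\dd\tau\Big].
\end{equation}
By Lemma~\ref{lem:layer}, the first term has $C^{1/2}$ norm at most $C_A\ep^{1/4}$. For the second, note that $|v(X(s,\ep\tau))-v(z(s))|\le\eta$ with $\eta=C_A\ep^{1/2}$. Since $J$ is Lipschitz,
\[
\int_{-L}^L|g_\ep-g_0|\dd\tau\le C_A\ep+C\int_\R\int_{-\eta}^\eta\big|\gamma'\big(r-\tau-v(z(s))\big)\big|\dd r\dd\tau\le C_A\ep+2C\Lambda\eta .
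\]
So Lemma~\ref{lem:layer} bounds the second term of \eqref{split} by $C_A\ep^{1/2}$.
\end{proof}

The wall of a disk contributes one smooth term, $P_Rw(x)=\int h_R(x,y)w(y)\dd y$. For Theorems~\ref{thm1} and~\ref{thm2} one has $R=\infty$ and $P_R=0$. Fix $C_1$ with $\overline{D\cup U}\subset B_{C_1}$, and let $R\ge2C_1$. If $|x|\le R$ and $|y|\le C_1$, then $|x\bar y|\le R^2/2$, so \eqref{kernels} gives $|\nabla_xh_R|+|\nabla_x^2h_R|\le CR^{-2}$. Also $h_R(0,y)=0$. For bounded $w$ supported in $B_{C_1}$, it follows that $P_Rw$ is smooth on $\overline{B_R}$ and
\begin{equation}\label{wall}
\norm{P_Rw}_{3/4}+\norm{\nabla P_Rw}_{W^{1,\infty}(B_R)}\le CR^{-2}\norm w_{L^\infty}.
\end{equation}
Like $K$, the operator $P_R$ preserves symmetry.

\begin{prop}[Fixed points]\label{prop:fixed}
There are $A,\ep_\star>0$, depending only on the patch and $\Lambda$, such that for $0<\ep\le\ep_\star$ and $\ep^{-1/2}\le R\le\infty$ some $v\in\mathcal B_A$ satisfies
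\begin{equation}\label{fixedeq}
v=T_\ep v+\ep^{-1}P_R(\one_D+f_\ep[v]).
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:layer}, $K$ is compact on $E$. Suppose $\phi\in E$ and $\phi+K\phi=0$. Then $\phi$ vanishes on $\Sigma$ by the second item of Definition~\ref{def:admissible}, so $K\phi=0$ and $\phi=0$. Thus $I+K$ has a bounded inverse on $E$, and the solutions of \eqref{fixedeq} are the fixed points of
\[
\Phi(v)=(I+K)^{-1}\big(T_\ep v+Kv+\ep^{-1}P_R(\one_D+f_\ep[v])\big).
\]
Let $\ep\le\min\{\delta/(2L),(2C_1)^{-2},1/3\}$. By Lemma~\ref{lem:layer}, Proposition~\ref{prop:limit}, and \eqref{wall}, the expression in parentheses depends continuously on $v\in\mathcal B_A$ and is bounded in $C^{3/4}$. So $\Phi:\mathcal B_A\to E$ is continuous with relatively compact image. The same estimates give
\[
\norm{\Phi(v)}_{1/2}\le C\big(\norm{Ka}_{1/2}+C_A\ep^{1/4}+\ep^{-1}R^{-2}\big)\le C_0+C_A\ep^{1/4},
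\]
where $C_0$ does not depend on $A$. Choose $A=C_0+1$, and then $\ep_\star$ so small that also $C_A\ep_\star^{1/4}\le1$. Then $\Phi(\mathcal B_A)\subset\mathcal B_A$, and Schauder's theorem applies.
\end{proof}

The numbers $A$ and $L$ are now fixed. It remains to read off the properties of the solution.

\begin{coro}[Existence and estimates]\label{cor:solutions}
For $0<\ep\le\ep_\star$ and $\ep^{-1/2}\le R\le\infty$ there is a smooth symmetric steady rotating solution $(\omega,\tPsi)$ in $B_R$, with the given $\Omega$ and $c$, such that
\begin{equation}\label{form}
\omega=\gamma(-\tPsi/\ep)\ \text{ in }U,\qquad\omega=\one_D\ \text{ outside }U_{L\ep}.
\end{equation}
With $\psi=\tPsi-\Psi$ and any $\alpha\in(0,1)$,
\begin{equation}\label{estimates}
\begin{gathered}
\norm\psi_0\le A\ep,\qquad\norm{\omega-\one_D}_{L^1}\le C\ep,\\
\norm{\nabla\psi}_{L^\infty(B_R)}\le C\ep\log(1/\ep),\qquad[\nabla\psi]_{C^\alpha(B_R)}\le C_\alpha\ep^{(1-\alpha)/2}.
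\end{gathered}
\end{equation}
\end{coro}

\begin{proof}
Take $v$ from Proposition~\ref{prop:fixed}. Put $f=f_\ep[v]$ and $\omega=\one_D+f$, and define $\tPsi$ by \eqref{stream}. Both $\omega$ and $\tPsi$ are symmetric. We have $\psi=\N*f+P_R\omega$, and this equals $\ep v$ on $\bU$ by \eqref{fixedeq}. Together with \eqref{support}, this proves \eqref{form} and the first line of \eqref{estimates}.

As $\omega$ is bounded, $\tPsi$ is $C^1$. If $\tPsi\in C^k$, then $\omega\in C^k_{\mathrm c}$ by \eqref{form}, and so $\tPsi\in C^{k+1}$ by \eqref{stream}. Hence both are smooth. Since $\omega$ is a function of $\tPsi$ in $U$ and is locally constant outside $U_{L\ep}$, we have $\nabla^\perp\tPsi\cdot\nabla\omega=0$ everywhere.

By \eqref{wall} and $R^{-2}\le\ep$, it suffices to prove the second line of \eqref{estimates} for $\N*f$. For any $x\in\R^2$, we use \eqref{support} and then \eqref{curve} with $\theta(r)=1/(\ep+r)$ to get
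\[
|\nabla\N*f(x)|\le C\int_{|x-y|<\ep}\frac{\mathrm dy}{|x-y|}+C\int_{-L\ep}^{L\ep}\int_\T\frac{\mathrm ds\dd t}{\ep+|x-X(s,t)|}\le C\ep\log(1/\ep).
\]
Next let $q=2/(1+\alpha)\in(1,2)$. The function $\nabla\N(\cdot+\xi)-\nabla\N$ belongs to $L^q(\R^2)$, since it has two singularities of order $-1$ and decays quadratically. By scaling and rotation, its norm is $C_\alpha|\xi|^\alpha$. H\"older's inequality now gives $[\nabla\N*f]_{C^\alpha(\R^2)}\le C_\alpha\norm f_{L^{2/(1-\alpha)}}\le C_\alpha\ep^{(1-\alpha)/2}$.
\end{proof}

\subsection{Synthesis}\label{sec:synthesis}

Decrease $\ep_\star$ so that Lemma~\ref{lem:curves} applies to $\psi+\ep r$ whenever $\psi$ obeys \eqref{estimates} and $|r|\le1$. Then
\begin{equation}\label{lengths}
\big|\Hone\big(\pd W(\psi+\ep r)\big)-\ell\big|\le C\ep\log(1/\ep).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $(\omega_\ep,\Psi_\ep)$ be the solution from Corollary~\ref{cor:solutions} with $R=\infty$. Only the total variation estimate and the $C^1$ lower bound remain. The coarea formula gives
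\begin{equation}\label{coarea}
\int_U|\nabla\omega_\ep|=\frac1\ep\int_U|\gamma'(-\Psi_\ep/\ep)|\,|\nabla\Psi_\ep|=\int_{-1}^1|\gamma'(r)|\,\Hone\big(\pd W(\psi+\ep r)\big)\dd r .
\end{equation}
The left side is $\norm{\nabla\omega_\ep}_{\TV}$, and by \eqref{lengths} the right side is $\Lambda\ell+O(\ep\log(1/\ep))$. Finally, $\omega_\ep$ takes the values $1$ and $0$ at $X(0,-L\ep)$ and $X(0,L\ep)$. These points are at most $C\ep$ apart, so $C\norm{\nabla\omega_\ep}_{L^\infty}\ge1/\ep$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm2} and~\ref{thm3}]
We first show that Corollary~\ref{cor:solutions}, apart from smoothness, holds for a step function $\gamma=\sum_k\sigma_kH(\cdot-t_k)$ with $|t_k|<1$, $\sum_k\sigma_k=1$, and $\sum_k|\sigma_k|\le\Lambda$. Its mollifications $\gamma_n$ at scale $1/n$ are, for large $n$, profiles with $\norm{\gamma_n'}_{L^1}\le\Lambda$. Fix $\ep$ and $R$, and let $(\omega_n,\tPsi_n)$ be the corresponding solutions. The bounds \eqref{estimates} are uniform in $n$. Along a subsequence, therefore, $\tPsi_n\to\tPsi$ in $C^1$ on compact subsets of $\overline{B_R}$, and $\psi=\tPsi-\Psi$ obeys the same bounds.

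Define $\omega=\gamma(-\tPsi/\ep)$ in $U$ and $\omega=\one_D$ elsewhere. This is symmetric, and it satisfies \eqref{form} because $\norm\psi_0\le A\ep$. We have $\omega_n\to\omega$ pointwise off the sets $U\cap\{\tPsi=-\ep t_k\}$, which are $C^1$ curves by Lemma~\ref{lem:curves} and so have zero area. By dominated convergence, the $L^1$ bound and both identities of Definition~\ref{def:solution} pass to the limit.

For Theorem~\ref{thm2}, take $R=\infty$, $t_k=k/(M+1)$, and $\ep=(M+1)\rho$, and set $W^k_\rho=W(\psi+k\rho)$. By Lemma~\ref{lem:curves} these are nested domains, of class $C^{1,\alpha}$ for all $\alpha<1$, with $\tPsi=-k\rho$ on $\pd W^k_\rho$. Both formulas for the vorticity follow from \eqref{form}. The function $\tPsi$ is Lipschitz on $B_{C_1}$, uniformly in $\rho$, so consecutive boundaries are at least $\rho/C$ apart. As the boundaries are disjoint, $\norm{\nabla\omega}_{\TV}=\sum_k|\sigma_k|\Hone(\pd W^k_\rho)$. The third item now follows from \eqref{estimates} and \eqref{lengths}.

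For Theorem~\ref{thm3}, take $\gamma=H$, $R_\star=\ep_\star^{-1/2}$, $\ep=R^{-2}$, and $W_R=W(\psi)\subset D\cup U$. The first item follows from \eqref{form} and Lemma~\ref{lem:curves}, and the second from \eqref{estimates} and \eqref{lengths}.
\end{proof}

\appendix

\section{Complements on the deviation estimate}

\subsection{Necessity of the factor in the total variation}\label{app:factor}

Consider any smooth family with $\omega_\ep\to\one_D$ in $L^1$, with $\nabla\Psi_\ep\to\nabla\Psi$ uniformly, and with $\omega_\ep=\gamma(-\Psi_\ep/\ep)$ on a fixed neighborhood of $\Sigma$. Choose $\delta$ so that this neighborhood contains $\bU$. Then $\Psi_\ep-\Psi-c_\ep\to0$ in $C^1(\bU)$ for some constants $c_\ep$. These constants tend to zero. Otherwise, along a subsequence, $|\omega_\ep-\one_D|$ would equal $1$ on a fixed strip on one side of $\Sigma$.

Lemma~\ref{lem:curves} and \eqref{coarea} now give $\liminf\norm{\nabla\omega_\ep}_{\TV}\ge\norm{\gamma'}_{L^1}\ell$, which exceeds $\ell$ unless $\gamma$ is nondecreasing. For the step functions of Theorem~\ref{thm2}, the same argument with a finite sum in place of \eqref{coarea} gives the lower bound $\ell\sum_k|\sigma_k|$. So $\Lambda$ cannot be omitted from \eqref{deviation}. The discrepancy with \cite{RS} comes only from a missing absolute value in the coarea formula in the proof of its Corollary 3.15.

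\subsection{Removal of the logarithm}

The following argument freezes coefficients, as in the classical gradient bound for a single layer potential with H\"older density.

\begin{prop}[Linear rate]
In Theorem~\ref{thm1}, the right side of \eqref{deviation} may be replaced by $C\ep$.
\end{prop}

\begin{proof}
Here constants may also depend on $\norm{\gamma'}_{L^\infty}$. Let $v$, $f$, and $\psi=\N*f$ be as in the proof of Corollary~\ref{cor:solutions}. By Lemma~\ref{lem:curves} and \eqref{coarea}, it is enough to show that $|\nabla\psi|\le C\ep$. Outside $U$ this is clear, because $f$ is supported in $U_{\delta/2}$ and $\norm f_{L^1}\le C\ep$.

Fix $x\in U$. Define
\[
F(y)=-\int_{\Psi(y)/\ep}^\infty\big(\gamma(-\tau-v(x))-H(-\tau)\big)\dd\tau\quad\text{for }y\in U,
\]
and $F=(v(x)-a)\one_D$ outside $U$. By \eqref{key}, $F$ is Lipschitz with compact support, and $|F|\le C$. Let $\pd$ and $\bar\pd$ be the Wirtinger derivatives, so that $4\pd\N*\bar\pd F=F$. Since $[v]_{1/2}\le A$ and $\nabla\Psi$ is Lipschitz on $\bU$,
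\[
\big|\bar\pd\Psi(x)f(y)-\ep\bar\pd F(y)\big|\le C|x-y|^{1/2}\one_{U_{L\ep}}(y)\quad\text{for almost every }y.
\]
Integrating against $4\pd\N(x-y)=1/(\pi(x-y))$ and using \eqref{curve}, we find
\[
\big|4\bar\pd\Psi(x)\,\pd\psi(x)-\ep F(x)\big|\le C\int_{U_{L\ep}}|x-y|^{-1/2}\dd y\le C\ep .
\]
As $|\nabla\Psi|$ is bounded below on $\bU$, we conclude that $|\nabla\psi(x)|=2|\pd\psi(x)|\le C\ep$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bur} J.~Burbea. Motions of vortex patches. \emph{Lett. Math. Phys.}, 6:1--16, 1982.

\bibitem{CCG} A.~Castro, D.~C\'ordoba, and J.~G\'omez-Serrano. Uniformly rotating smooth solutions for the incompressible 2D Euler equations. \emph{Arch. Ration. Mech. Anal.}, 231:719--785, 2019. arXiv:1612.08964.

\bibitem{DZ} G.~S. Deem and N.~J. Zabusky. Vortex waves: stationary ``V states,'' interactions, recurrence, and breaking. \emph{Phys. Rev. Lett.}, 40:859--862, 1978.

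\bibitem{EH} T.~M. Elgindi and Y.~Huang. Regular and singular steady states of the 2D incompressible Euler equations near the Bahouri--Chemin patch. \emph{Arch. Ration. Mech. Anal.}, 249, 2025. arXiv:2207.12640.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Classics in Mathematics. Springer, 2001.

\bibitem{HMW} Z.~Hassainia, N.~Masmoudi, and M.~H. Wheeler. Global bifurcation of rotating vortex patches. \emph{Comm. Pure Appl. Math.}, 73:1933--1980, 2020.

\bibitem{HM} T.~Hmidi and J.~Mateu. Existence of corotating and counter-rotating vortex pairs for active scalar equations. \emph{Comm. Math. Phys.}, 350:699--747, 2017.

\bibitem{HMV} T.~Hmidi, J.~Mateu, and J.~Verdera. Boundary regularity of rotating vortex patches. \emph{Arch. Ration. Mech. Anal.}, 209:171--208, 2013.

\bibitem{Nor} J.~Norbury. A steady vortex ring close to Hill's spherical vortex. \emph{Proc. Cambridge Philos. Soc.}, 72:253--284, 1972.

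\bibitem{RS} R.-O. Radu and N.~Stevenson. Desingularization of nondegenerate rotating vortex patches. arXiv:2511.18592, 2025.

\bibitem{RS2} R.-O. Radu and N.~Stevenson. Smooth and swirling steady vortex rings near the Hill--Norbury family. arXiv:2609.22513, 2026.

\end{thebibliography}
\end{document}
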